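# A short proof of Theis's rotation theorem for traveling salesman polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theis described how the faces of the graphical traveling salesman polyhedron arise by rotating valid inequalities of the symmetric traveling salesman polytope. He deduced a connectivity theorem for the ridge graph. We give short, self-contained proofs of both results. The first rests on the observation that the bounded faces of the blocker are also faces of a polyhedron defined by tour and triangle inequalities alone. The second turns out not to need the first: it suffices to consider the facets visible from one point.

## 1. Statements and previous work

### The polyhedra

Let $n\ge5$, and let $(V,E)$ be the complete graph on $n$ vertices. A *tour* is the incidence vector of a Hamiltonian cycle. A *walk* is the vector of edge multiplicities of a closed walk that visits every vertex, or equivalently of a connected Eulerian multigraph on $V$. Put
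$$S=\operatorname{conv}\{\text{tours}\},\qquad P=\operatorname{conv}\{\text{walks}\}.$$

Let $\delta_u\in\mathbb R^E$ be $\frac12$ on the edges at $u$ and $0$ elsewhere. Let $L=\{x:\delta_u\cdot x=0\text{ for all }u\}$, and let $p$ be the orthogonal projection onto $L$. The average of all tours is $z=\frac2{n-1}\mathbf 1\in L^\perp$.

The statements presuppose the following classical facts [2, 4].

- $P$ is a polyhedron with recession cone $\mathbb R^E_+$.
- $S$ is the face of $P$ on which all *degree inequalities* $\delta_u\cdot x\ge1$ are tight.
- $\operatorname{aff}S=z+L$, and each inequality $x_e\ge0$ defines a facet of $S$.

The polar of $S$ and the blocker of $P$ are
$$S^\triangle=\{a\in L: a\cdot x\ge-1\ \ \forall x\in S\},\qquad P^\triangle=\{c\in\mathbb R^E: c\cdot x\ge1\ \ \forall x\in P\}.$$
For $c\in P^\triangle$, write $F(c)=\{x\in P:c\cdot x=1\}$. Let $S^\Diamond=\{c\in P^\triangle:F(c)\supseteq S\}$. This is a subset of $L^\perp$.

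For distinct vertices $u,v,w$, put
$$t_{u,vw}(c)=c_{uv}+c_{uw}-c_{vw},\qquad \lambda_u(c)=\min_{vw}t_{u,vw}(c).$$
Let $E^u(c)$ be the set of edges $vw$ that attain this minimum. The vector $c$ is a *metric* if $\lambda_u(c)\ge0$ for all $u$. It is *tight triangular* (TT) if $\lambda_u(c)=0$ for all $u$.

### The complexes

We write $|\mathcal K|$ for the union of the faces of a complex $\mathcal K$, and we ignore the empty face.

- $\mathcal K_S$ consists of the faces of $S^\triangle$ that contain no vertex corresponding to a facet $x_e\ge0$ of $S$.
- $\mathcal K_P$ consists of the bounded faces of $P^\triangle$ that are disjoint from $S^\Diamond$.
- The *TT-fan* $\mathcal T'$ consists of the faces of the cone of metrics that lie, for each $u$, in some hyperplane $t_{u,vw}=0$. Thus $|\mathcal T'|$ is the set of TT vectors.
- The *flat TT-fan* is $\mathcal T=\{p(T):T\in\mathcal T'\}$.

The first two are denoted $\operatorname{dl}(N,S^\triangle)$ and $\operatorname{dl}(S^\Diamond,\bar{\mathcal C}(P^\triangle))$ in [9]. The *common refinement* $\mathcal K_S\vee\mathcal T$ consists of the sets $A\cap T$ with $A\in\mathcal K_S$ and $T\in\mathcal T$.

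The *rotations* of $a\in|\mathcal K_S|$ are the inequalities
$$(a+q)\cdot x\ge-1+q\cdot z,\qquad q\in L^\perp .$$
Let $\mathfrak F(a)$ be the set of faces of $P$ defined by those rotations that are valid for $P$. Partition $|\mathcal K_S|$ into *rotation cells* according to the value of $\mathfrak F$. The *rotation complex* is the set of closures of these cells.

**Theorem 1** (Theis [9, Theorems 3.2 and 3.3]).

1. *The rotation cells are exactly the relative interiors of the faces of $\mathcal K_S\vee\mathcal T$. Hence the rotation complex is the polyhedral complex $\mathcal K_S\vee\mathcal T$, and closure and relative interior are inverse bijections between cells and faces.*
2. *Two points $a,b\in|\mathcal K_S|$ lie in the same cell if and only if they lie in the relative interior of the same face of $S^\triangle$ and $E^u(a)=E^u(b)$ for all $u$.*
3. *The projective map $\pi(c)=p(c)/(c\cdot z-1)$ is a homeomorphism $|\mathcal K_P|\to|\mathcal K_S|$. It maps the faces of $\mathcal K_P$ onto the faces of the rotation complex, and so induces a combinatorial equivalence.*

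### The ridge graph

The *ridge graph* has the facets of $P$ as its nodes. Two facets are adjacent if they meet in a face of codimension two. An *NR-facet* is a facet of $P$, other than a degree or nonnegativity facet, that meets $S$ in a facet of $S$.

Let $Bx\ge b$ be a finite system of inequalities valid for $P$, with nonzero rows, and put
$$R=\{x: Bx\ge b,\ \ x\ge0,\ \ \delta_u\cdot x\ge1\text{ for all }u\}.$$
This relaxation is *parsimonious* [3] if every metric attains its minimum over $R$ at a point of $R\cap\operatorname{aff}S$. Let $\mathcal G_B$ be the ridge graph after deleting the facets defined by the displayed inequalities of $R$.

**Theorem 2.** *If $R$ is parsimonious, then every connected component of $\mathcal G_B$ contains an NR-facet.*

Theis [9, Theorem 3.5] proved this when all inequalities of $Bx\ge b$ define NR-facets.

### Previous work

Naddef and Rinaldi [5] introduced the TT form. They showed that each nontrivial facet of $S$ lies in exactly one facet of $P$ besides the degree facets. Oswald, Reinelt and Theis [6] found, for $n\ge9$, facets of $P$ in TT form that are not NR-facets. Theis then proved the results above. His proofs are the only ones I know; numbering and comparisons refer to the arXiv version of [9].

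His proof of Theorem 1 uses twelve lemmas, some of them sketched or left to the reader. It reconstructs faces of $P$ from their tours and "feasible shortcuts", and classifies the members of $\mathfrak F(a)$ in these terms. It inverts $\pi$ by computations in homogeneous coordinates, and matches closed faces by an appeal to the Borsuk–Ulam theorem. His proof of Theorem 2 uses Theorem 1, followed by an induction over faces of $S^\triangle$ with separation and general position arguments.

### What is new

The contribution is the proofs, together with the removal of the NR hypothesis from Theorem 2.

- Every bounded face of $P^\triangle$ is a face of a polyhedron defined by tour and triangle inequalities. We can therefore read off $\mathcal K_P$ from tight inequalities, with no feasible shortcuts and no reconstruction of faces.
- The sets $|\mathcal K_S|$ and $|\mathcal K_P|$ are two normalizations of the same cost vectors, and $\pi$ exchanges them. This replaces both the matrix computations and the Borsuk–Ulam argument.
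- The family $\mathfrak F(a)$ is determined by its largest member, so its other members need no analysis.
- Theorem 2 is proved directly, without Theorem 1 and without induction.

The shortcut argument and the TT form come from [5]. The formulas for $\pi$ and its inverse come from [9]. The first observation above is a dual relative of Theis's description [8] of $P$ in terms of $S$ and the metric cone. Whatever we use from these three papers is proved below.

## 2. Standard facts about polyhedra

The *carrier* of a point in a polyhedron or complex is the smallest face containing it. It is the unique face that has the point in its relative interior. Two points have the same carrier in a common refinement exactly when they have the same carrier in each of the two complexes.

We use three textbook facts; see [7] for background.

**(F1)** In a polyhedron given by finitely many inequalities, the carrier of a point is obtained by turning the inequalities tight at that point into equations. So two points have the same carrier exactly when the same inequalities are tight at them.

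**(F2)** If $c\in P^\triangle$ and $F(c)\neq\emptyset$, then the carrier of $c$ in $P^\triangle$ is $\{d\in P^\triangle:F(d)\supseteq F(c)\}$. Its dimension is $|E|-1-\dim F(c)$.

This is (F1) applied to the description of $P^\triangle$ by the inequalities $d\ge0$ and $d\cdot x\ge1$, where $x$ ranges over the vertices of $P$. Indeed, $F(c)$ is generated by the vertices with $c\cdot x=1$ and the coordinate directions $\chi^e$ with $c_e=0$.

**(F3)** The graph of vertices and bounded edges of a pointed polyhedron is connected. If a linear function is bounded below on the polyhedron, then every vertex that does not minimize it has a neighbor of smaller value.

## 3. Proof of Theorem 1

Regard $c\in\mathbb R^E$ as a vector of edge lengths, and let $\ell(c)$ be the length of a shortest tour. Call $c$ *covering* if every edge lies on a shortest tour. The *type* of $c$ consists of its set of shortest tours together with the sets $E^u(c)$, $u\in V$. We shall see that every partition in Theorem 1 is the partition by type.

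Metrics are nonnegative, because $2c_{uv}=t_{u,vw}(c)+t_{v,uw}(c)$. A nonzero metric has $\ell(c)>0$, because every tour has length at least $2\max_e c_e$.

**Lemma 1 (shortcuts).**

(a) *If $c$ is a metric, then the minimum length of a walk is $\ell(c)$.*

(b) *Every edge lies on a shortest walk if and only if $c$ is a covering metric.*

*Proof.* Let $c$ be a metric, and take a walk through an edge $vw$. Traverse it starting with that edge, and list the vertices in order of first appearance. This gives a tour through $vw$ that is no longer than the walk. This proves (a). It also shows that, for a metric, an edge lies on a shortest walk exactly when it lies on a shortest tour.

Now let $c$ be arbitrary. If $vw$ lies on a shortest walk, then $t_{u,vw}(c)\ge0$ for every $u\ne v,w$, since replacing one copy of $vw$ by $vu,uw$ gives another walk. So if every edge lies on a shortest walk, then $c$ is a metric. This completes (b). ∎

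### Two normalizations

The number $t_{u,vw}(\delta_s)$ is $1$ if $s=u$ and $0$ otherwise. Thus adding $\sum_s\xi_s\delta_s$ to a vector adds $\xi_u$ to every $t_{u,vw}$. It follows that
$$\vartheta(c)=c-\sum_u\lambda_u(c)\,\delta_u$$
is the only TT vector in $c+L^\perp$, and that
$$\{\text{metrics in }c+L^\perp\}=\Big\{\vartheta(c)+\sum_u\xi_u\delta_u:\ \xi\ge0\Big\}.\tag{1}$$

In particular, the linear map $p$ takes $|\mathcal T'|$ bijectively onto $L$, with inverse $\vartheta$. So $\mathcal T$ is a complete fan in $L$, isomorphic to $\mathcal T'$. We have $t_{u,vw}(\vartheta(a))=0$ exactly when $vw\in E^u(a)$. Hence (F1) gives, for $a,b\in L$,
$$a,b\text{ have the same carrier in }\mathcal T\iff E^u(a)=E^u(b)\text{ for all }u.\tag{2}$$

**Lemma 2.** *The map $\pi$ is a type-preserving homeomorphism*
$$\{c: c\text{ is TT},\ \ell(c)=1\}\longrightarrow\{a\in L:\ell(a)=-1\},$$
*with inverse $\varphi(a)=\vartheta(a)/\ell(\vartheta(a))$.*

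*Proof.* Call $c$ and $d$ equivalent if $d\in\rho c+L^\perp$ for some $\rho>0$. Equivalent vectors have the same type.

Consider an equivalence class other than $L^\perp$. Its TT members form an open ray, on which $\ell>0$. Its members in $L$ also form an open ray. On this ray $\ell<0$, because a nonzero $a\in L$ is not constant on the tours and has average $a\cdot z=0$ over them.

So the class contains exactly one TT vector $c$ with $\ell(c)=1$, and exactly one $a\in L$ with $\ell(a)=-1$. Clearly $c=\varphi(a)$. For $x\in S$ we have $p(c)\cdot x=c\cdot(x-z)$. Hence $\ell(p(c))=1-c\cdot z$, and $a=\pi(c)$. Both denominators are positive, so both maps are continuous. ∎

### The two complexes

**Lemma 3.**

(a) *$|\mathcal K_S|$ is the set of covering vectors $a\in L$ with $\ell(a)=-1$. Two of them have the same carrier in $\mathcal K_S\vee\mathcal T$ if and only if they have the same type.*

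(b) *$|\mathcal K_P|$ is the set of covering TT vectors $c$ with $\ell(c)=1$. Two of them have the same carrier in $\mathcal K_P$ if and only if they have the same type.*

*Proof.* (a) The polytope $S^\triangle$ is described by one inequality for each tour. At the vertex corresponding to $x_e\ge0$, the tight tours are those that avoid $e$. By (F1), this vertex lies outside the carrier of $a\in S^\triangle$ exactly when some tour $x$ through $e$ has $a\cdot x=-1$. This identifies $|\mathcal K_S|$.

By (F1) again, two points of $|\mathcal K_S|$ have the same carrier in $S^\triangle$ exactly when they have the same shortest tours. Combine this with (2).

(b) Let $G$ be the carrier of a point $c$ in $P^\triangle$. We first check that $G$ is bounded exactly when every edge lies on a walk in $F(c)$.

- If every edge does, then (F2) gives $G\subseteq[0,1]^E$.
- If an edge $e$ does not and $F(c)\ne\emptyset$, then $G$ contains $c+\mathbb R_+\chi^e$, by (F2).
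- If $F(c)=\emptyset$, then only nonnegativity inequalities can be tight at $c$, so $G$ contains $c+\mathbb R_+c$.

By Lemma 1, the points of bounded faces of $P^\triangle$ are therefore exactly the covering metrics with $\ell=1$. Let $c$ be such a point. Then every point of $G$ is one too, so
$$G\ \subseteq\ M:=\{d:\ d\text{ is a metric},\ d\cdot x\ge1\text{ for all tours }x\}\ \subseteq\ P^\triangle ,$$
where the second inclusion is Lemma 1(a).

A face of $P^\triangle$ contained in $M$ is a face of $M$. Since $c\in\operatorname{relint}G$, it follows that *$G$ is also the carrier of $c$ in $M$.* By (F1), $G$ is cut out of $M$ by the tour and triangle inequalities that are tight at $c$.

Suppose that $c$ is not TT, say $\lambda_u(c)>0$. Then none of the inequalities $t_{u,vw}\ge0$ for this $u$ is tight at $c$. All other inequalities of $M$ are tight at the point $\delta_u\in M$. Hence $\delta_u\in G\cap S^\Diamond$.

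Suppose instead that $c$ is TT. Then every point of $G$ is a nonzero TT vector. The only TT vector in $L^\perp$ is $0$, so $G$ misses $S^\Diamond\subseteq L^\perp$.

This identifies $|\mathcal K_P|$. For $c\in|\mathcal K_P|$, the type of $c$ is precisely the list of inequalities of $M$ that are tight at $c$. So (F1) gives the last assertion. ∎

### Conclusion of the proof

Being covering depends only on the type. By Lemmas 2 and 3, $\pi$ is therefore a homeomorphism $|\mathcal K_P|\to|\mathcal K_S|$. It maps the relative interiors of the faces of $\mathcal K_P$ onto those of the faces of $\mathcal K_S\vee\mathcal T$, because both are the type classes. A homeomorphism preserves closures, so $\pi$ maps faces onto faces.

It remains to show that the rotation cells are also the type classes. Let $a\in|\mathcal K_S|$, and put $c=\varphi(a)$ and $\rho=\ell(\vartheta(a))>0$.

The rotations of $a$ are the inequalities $d\cdot x\ge\ell(d)$ with $d\in a+L^\perp$. Each such $d$ is covering. By Lemma 1, the inequality is therefore valid for $P$ exactly when $d$ is a metric. By (1), this means that $d=\rho c+\sum_u\xi_u\delta_u$ with $\xi\ge0$. In that case
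$$d\cdot x-\ell(d)=\rho\,(c\cdot x-1)+\sum_u\xi_u\,(\delta_u\cdot x-1),$$
and every term on the right is nonnegative on $P$. Hence
$$\mathfrak F(a)=\Big\{F(c)\cap\bigcap_{u\in I}F(\delta_u):\ I\subseteq V\Big\}.$$

This family determines, and is determined by, its largest member $F(c)$. By (F2), Lemma 3(b) and Lemma 2, for $a,b\in|\mathcal K_S|$ we obtain
$$
\begin{aligned}
\mathfrak F(a)=\mathfrak F(b)&\iff F(\varphi(a))=F(\varphi(b))\\
&\iff \varphi(a),\varphi(b)\text{ have the same carrier in }\mathcal K_P\\
&\iff a,b\text{ have the same type.}
\end{aligned}
$$
Parts 1 and 2 of Theorem 1 now follow from Lemma 3(a) and (2). Part 3 follows from part 1 and the first paragraph of this subsection. ∎

## 4. Proof of Theorem 2

A facet of $P$ other than a nonnegativity facet lies in no hyperplane $x_e=0$. By Lemma 1(b), its inner normal is a nonzero metric. After scaling, the facet is therefore $F(c)$ for a metric $c$, and $c$ is a vertex of $P^\triangle$ by (F2). Conversely, by (F2), each vertex $d$ of $P^\triangle$ gives a facet $F(d)$. Adjacent vertices $d,d'$ give facets that meet in the ridge $F(\frac{d+d'}2)$.

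Let $F(c)$ be a node of $\mathcal G_B$. No inequality of $R$ defines this facet, so a relative interior point of $F(c)$ satisfies all of them strictly. Hence $R$ contains a point $x$ with $c\cdot x<1$. Since $c$ is a metric and $R$ is parsimonious, there is a point
$$y\in R\cap\operatorname{aff}S\qquad\text{with}\qquad c\cdot y<1 .$$

Call a facet of $P$ *visible* if $y$ violates its defining inequality. The facet $F(c)$ is visible. Every visible facet is a node of $\mathcal G_B$, because $y\in R$. So it suffices to prove the following two statements.

*The visible facets induce a connected subgraph.* We use the monotone path argument familiar from Balinski's theorem [1]. The visible facets correspond to the vertices $d$ of $P^\triangle$ with $d\cdot y<1$. The function $d\mapsto d\cdot y$ is nonnegative on $P^\triangle$. By (F3), each of these vertices has a decreasing path to the face that minimizes this function, and the graph of that face is connected. All vertices used satisfy $d\cdot y<1$.

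*Some visible facet is an NR-facet.* The facet inequalities of $P$ describe $S=P\cap\operatorname{aff}S$ inside $\operatorname{aff}S$. Choose a minimal subsystem that still does so. Each of its members defines a facet of $S$. Since $y\in\operatorname{aff}S\setminus S$, the point $y$ violates one of them. That member is neither a degree nor a nonnegativity inequality, because $y\in R$. It therefore defines a visible NR-facet. ∎
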